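\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\zz}{\mathfrak z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Fr\o yshov's lattice invariant]
{Jacobi theta-series, Voronoi vectors and Fr\o yshov's lattice invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Fr\o yshov's invariant $e(L)$ of a positive definite unimodular lattice never exceeds the defect of $L$ defined by characteristic vectors. These two numbers are the lattice terms in the instanton and Seiberg--Witten inequalities for definite four-manifolds. We also prove that $e(L)$ bounds the rank of any integral lattice without vectors of norm one. For unimodular lattices the bound is explicit. The same method shows that only finitely many indecomposable unimodular lattices have all their Voronoi vectors of norm at most a given number.
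\end{abstract}
\maketitle

\section{Introduction: lattice invariants as obstructions for four-manifolds}

Gauge theory restricts the definite intersection forms of smooth four-manifolds through two numerical invariants of lattices. The first comes from reducible monopoles and is defined by characteristic vectors. The second comes from reducible instantons and is defined by the shortest vectors in all classes modulo two.

Let $L$ be a positive definite unimodular lattice of rank $n$. We call $x^2=(x,x)$ the norm of $x$. A vector $c\in L$ is characteristic if $(c,x)\equiv x^2\bmod 2$ for all $x\in L$. {\it The defect} of $L$ is the integer
$$
\delta(L)=\tfrac18\bigl(n-\min\{c^2: c\text{ is characteristic}\}\bigr)
$$
(see \cite{El95a}, \cite{El95b}). A vector $w\in L$ is {\it extremal} if it has minimal norm in $w+2L$. {\it Fr\o yshov's invariant} $e(L)$ (see \cite{Fr04}) is the maximum of $\lceil (w^2-m)/4\rceil$ over all extremal $w$ and all integers $m\ge0$ such that
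\begin{equation}\label{eq:sum}
\sum_{v\in w+2L,\ v^2=w^2}(-1)^{((v+w)/2)^2}(a,v)^m\ne0
\quad\text{for some } a\in L.
\end{equation}
Suppose that $L(-1)$ is the intersection form of a smooth compact simply connected four-manifold bounded by an integral homology sphere $Y$. Then
\begin{equation}\label{eq:gauge}
\delta(L)\le \tfrac12 d(Y),\qquad e(L)\le h(Y),
\end{equation}
where $d$ is the Heegaard Floer correction term and $h$ is the instanton invariant. The first inequality is proved in \cite{OS03}, following its Seiberg--Witten prototype in \cite{Fr96}. The second is proved in \cite{Fr04}.

\smallskip

{\bf Examples.} {\bf 1.} Both invariants vanish for $\ZZ^n$, and neither changes when we add a summand $\ZZ^k$. It is therefore enough to consider {\it reduced} lattices, i.e.\ lattices without vectors of norm $1$.

{\bf 2.} Let $L$ be even. Then $\delta(L)=n/8$ and all signs in \eqref{eq:sum} are positive, so one can take $m=0$. The largest norm of an extremal vector is $4k$ for $E_8^k$ and $8$ for the Leech lattice $\Lambda_{24}$ (see \cite{CS99}). Hence
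$$
e(E_8^k)=\delta(E_8^k)=k,\qquad e(\Lambda_{24})=2,\qquad \delta(\Lambda_{24})=3.
$$

The defect can be read from the theta-series of $L$. In this way Elkies classified the lattices of defect $0$ and $1$, and Gaulter \cite{Ga98} bounded the rank of reduced lattices of defect $2$ and $3$. The invariant $e(L)$ is less accessible, because it depends on cancellations in $2^n$ alternating sums. It is positive for every non-diagonal lattice, and it has been estimated for particular lattices by Fr\o yshov \cite{Fr04} and by Scaduto \cite{Sc24}, who used it and its variants to classify the definite fillings of certain homology spheres. To our knowledge two basic questions have remained open. How are the left-hand sides in \eqref{eq:gauge} related? Are there only finitely many reduced lattices with a given value of $e(L)$?

In this paper we answer both questions. Using a weak Jacobi form attached to an extremal vector, we show that
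$$
e(L)\le\delta(L)
$$
for every unimodular $L$ (see Theorem \ref{th:compare}). Our main result is the estimate
$$
\rank L\le 2e\,(8e+3)^{16(4e+1)^2},\qquad e=e(L),
$$
for every reduced unimodular $L$ (see Theorem \ref{th:main}). Thus the smaller of the two invariants already controls the rank. The proof also leads to a statement in the geometry of numbers: only finitely many indecomposable unimodular lattices have all Voronoi vectors of norm at most $K$ (see Theorem \ref{th:voronoi}). This is a lattice analogue of the fact that a connected matroid with bounded circuits and cocircuits has bounded size (see \cite{LO01}).

In \S\ref{Sec:5} we consider integral lattices of arbitrary determinant. The statement on Voronoi vectors is false for them, but we prove by a different method that $e(L)$ still bounds the rank (see Theorem \ref{th:general}).

\section{Extremal vectors, Voronoi vectors and theta-series}

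In this section we fix the notation and collect the elementary facts needed later. All lattices are integral and positive definite. They are unimodular only where this is stated.

\subsection{Definition of the invariant}\label{Sec:2.1}
Since $(w-2x)^2=w^2+4(x^2-(x,w))$, a vector $w\in L$ is extremal if and only if
\begin{equation}\label{eq:extremal}
(x,w)\le x^2\quad\text{for all }x\in L.
\end{equation}
The shortest vectors of $w+2L$ are then the vectors $w-2x$ with $x$ in the set
$$
X(w)=\{x\in L: (x,w)=x^2\}.
$$

\begin{definition}
For an extremal vector $w$ and $\zz\in L\otimes\CC$ we put
$$
P_w(\zz)=\sum_{x\in X(w)}(-1)^{x^2}\exp\bigl(\pi i(w-2x,\zz)\bigr).
$$
We denote by $m(w)$ the order of vanishing of $P_w$ at $\zz=0$, and we set
$$
\kappa(w)=w^2-m(w),\qquad e(L)=\max_{w\ \mathrm{extremal}}\lceil \kappa(w)/4\rceil .
$$
\end{definition}

The exponentials in $P_w$ are distinct, so $m(w)$ is finite. Up to a non-zero constant, the sum in \eqref{eq:sum} is the value at $a$ of the Taylor term of $P_w$ of degree $m$. Thus for unimodular lattices this definition agrees with the one in the introduction.

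\begin{lemma}\label{lem:long}
A lattice of rank $n$ has an extremal vector of norm at least $n/18$.
\end{lemma}

\begin{proof}
Let $\rho$ be the covering radius of $L$ and let $N$ be the largest norm of an extremal vector. Every point of $L\otimes\RR$ is within distance $\rho/2$ of $\frac12L$, and every point of $\frac12L$ is within distance $\sqrt N/2$ of $L$. Hence $\rho^2\le N$. A ball of radius $\rho$ has volume at least the covolume of $L$, which is at least $1$. This volume equals $(\pi\rho^2)^{n/2}/\Gamma(\frac n2+1)\le(18\rho^2/n)^{n/2}$.
\end{proof}

\subsection{Voronoi vectors}\label{Sec:2.2}
A non-zero $u\in L$ is a {\it Voronoi vector} if $\pm u$ are the only shortest vectors of $u+2L$, i.e.\ if
\begin{equation}\label{eq:voronoi}
(x,u)<x^2\quad\text{for all }x\in L\setminus\{0,u\}.
\end{equation}
By Voronoi's theorem these are exactly the facet vectors of the Voronoi cell (see \cite[Chapter 21]{CS99}). They form a finite set $R=R(L)$. For $u\in R$ we have
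$P_u(\zz)=\exp(\pi i(u,\zz))+(-1)^{u^2}\exp(-\pi i(u,\zz))$. Therefore
\begin{equation}\label{eq:kappa}
\kappa(u)=2\lfloor u^2/2\rfloor\quad\text{and}\quad u^2\le 4e(L)+1 \qquad(u\in R).
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] Every $x\in L$ is a sum of Voronoi vectors $u_1,\dots,u_r$, not necessarily distinct, with $\sum u_i^2\le x^2$.
\item[(b)] For every non-zero $x\in L$ there is $u\in R$ with $(x,u)\ge u^2$.
\item[(c)] A vector $w$ is extremal if and only if $(u,w)\le u^2$ for all $u\in R$. In this case every element of $X(w)$ is a sum of vectors of $R\cap X(w)$, and $w$ is a sum of pairwise orthogonal vectors of $R\cap X(w)$.
\item[(d)] Let $\chi:R\to\ZZ$ be an odd function such that $\chi(u_1)+\chi(u_2)+\chi(u_3)=0$ whenever $u_1+u_2+u_3=0$. Then $\chi$ extends to a homomorphism $L\to\ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\ne0$ is not in $R$, there is $y\ne0,x$ with $(y,x)\ge y^2$. Then $y^2+(x-y)^2\le x^2$, and (a) follows by induction on the norm. We get (b) from $\sum(x,u_i)=x^2\ge\sum u_i^2$.

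The condition in (c) is necessary by \eqref{eq:extremal}. If it holds, then (a) gives
$$
(x,w)=\sum(u_i,w)\le\sum u_i^2\le x^2
$$
for all $x$. So $w$ is extremal, and for $x\in X(w)$ all $u_i$ lie in $X(w)$. Take $x=w$. For $i\ne j$, inequality \eqref{eq:extremal} applied to $u_i+u_j$ gives $(u_i,u_j)\ge0$. Since $w^2=\sum u_i^2$, all these products vanish.

For (d) we use the Delaunay decomposition of $L\otimes\RR$. Its vertex set is $L$, its edges are the segments $[x,x+u]$ with $u\in R$, and its two-dimensional cells are triangles and rectangles. (The last fact is dual to the classical statement that a belt of a parallelohedron has six or four facets; see \cite{Mc80}.) The assumptions say that $\chi$ defines a cellular $1$-cocycle. The space $L\otimes\RR$ is simply connected, so there is a function $F:L\to\ZZ$ with $F(0)=0$ and $F(x+u)-F(x)=\chi(u)$ for all $x\in L$, $u\in R$. Since $R$ generates $L$, the function $F$ is additive.
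\end{proof}

\subsection{Theta-series with characteristics}\label{Sec:2.3}
Let $L$ be unimodular of rank $n$ and let $c$ be a characteristic vector. For $a,b\in L$ and $\tau\in\HH$ we put
$$
\vartheta_{a,b}(\tau,\zz)=\sum_{x\in L}
\exp\bigl(\pi i\tau(x+\tfrac a2)^2+2\pi i(x+\tfrac a2,\zz+\tfrac b2)\bigr).
$$
This function is not identically zero, and up to sign it depends only on $a$ and $b$ modulo $2L$. We write $\doteq$ for equality up to a constant eighth root of unity. The congruence $x^2\equiv(c,x)\bmod 2$ and the Poisson summation formula give
\begin{equation}\label{eq:transform}
\begin{split}
\vartheta_{a,b}(\tau+1,\zz)&\doteq\vartheta_{a,\,a+b+c}(\tau,\zz),\\
\vartheta_{a,b}(-1/\tau,\zz/\tau)&\doteq(\tau/i)^{n/2}\exp\bigl(\pi i(\zz,\zz)/\tau\bigr)\vartheta_{b,a}(\tau,\zz).
\end{split}
\end{equation}
As usual, $q=\exp(2\pi i\tau)$ and $\eta(\tau)=q^{1/24}\prod_{j\ge1}(1-q^j)$.

\section{Weak Jacobi forms and the comparison of the two invariants}\label{Sec:3}

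The function $P_w$ is the leading Fourier coefficient of $\vartheta_{w,c}$, while the expansion of the same series at the cusp $0$ runs over characteristic vectors. This relation between two cusps is familiar for indefinite lattices from the work of Moore--Witten \cite{MW97} and G\"ottsche--Zagier \cite{GZ98} on Donaldson invariants. We combine it with the Taylor expansion of weak Jacobi forms (see \cite[\S3 and \S9]{EZ85}).

\begin{theorem}\label{th:compare}
Let $L$ be a unimodular lattice. Then $\kappa(w)\le4\delta(L)$ for every extremal vector $w$. In particular, $e(L)\le\delta(L)$.
\end{theorem}

\begin{proof}
Put $\delta=\delta(L)$ and consider the three series $\vartheta_{w,c}$, $\vartheta_{w,w}$, $\vartheta_{c,w}$. By \eqref{eq:transform}, the substitution $\tau\mapsto\tau+1$ interchanges the first two and preserves the third. The substitution $\tau\mapsto-1/\tau$ interchanges the first and the third and preserves the second. Hence all three vanish to the same order $\mu$ along $\HH\times\{0\}$. Since
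$$
\vartheta_{w,c}(\tau,\zz)\doteq q^{w^2/8}\bigl(P_w(\zz)+O(q^{1/2})\bigr),
$$
we have $\mu\le m(w)$.

The exponents of $q$ are at least $w^2/8$ in the first two series and at least $(n-8\delta)/8$ in the third. Thus the Fourier expansion of
$$
\phi_w(\tau,\zz)=
\frac{\vartheta_{w,c}(\tau,\zz)\,\vartheta_{w,w}(\tau,\zz)\,\vartheta_{c,w}(\tau,\zz)}
{\eta(\tau)^{3(2w^2+n-8\delta)}}
$$
contains no negative powers of $q$. This is a weak Jacobi form of weight $k=12\delta-3w^2$ with a character. More precisely,
\begin{align*}
\phi_w(\tau+1,\zz)&=\epsilon_1\phi_w(\tau,\zz),\\
\phi_w(-1/\tau,\zz/\tau)&=\epsilon_2\,\tau^{k}\exp\bigl(3\pi i(\zz,\zz)/\tau\bigr)\phi_w(\tau,\zz),
\end{align*}
where $\epsilon_1^{24}=\epsilon_2^{24}=1$.

The first non-zero term of the Taylor expansion of $\phi_w$ in $\zz$ has degree $3\mu$. Its value at a suitable fixed $\zz$ is a non-zero holomorphic function $f(\tau)$, bounded as $\operatorname{Im}\tau\to\infty$, such that
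$$
f(\tau+1)=\epsilon_1f(\tau),\qquad f(-1/\tau)=\epsilon_2\,\tau^{k+3\mu}f(\tau).
$$
Then $f^{24}$ is a non-zero holomorphic modular form for $\SL_2(\ZZ)$, so $k+3\mu\ge0$. We conclude that $\kappa(w)\le w^2-\mu\le4\delta$.
\end{proof}

The examples in the introduction show that equality occurs for every value of $\delta(L)$ and that the inequality can be strict. For even lattices we have $\kappa(w)=w^2$, and Lemma \ref{lem:long} gives the following.

\begin{corollary}\label{cor:even}
If $L$ is an even unimodular lattice, then $\delta(L)/9\le e(L)\le\delta(L)$.
\end{corollary}

\section{Unimodular lattices with short Voronoi vectors}\label{Sec:4}

For odd lattices a long extremal vector does not by itself give a lower bound for $e(L)$, because $m(w)$ may be large. In this section we construct extremal vectors for which $P_w$ is an explicit product.

\subsection{Rigid sets of Voronoi vectors}\label{Sec:4.1}
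Let $L$ be a unimodular lattice whose Voronoi vectors have norm at most $K$, where $K\ge1$ is an integer.

\begin{definition}
A non-empty set $S\subset R$ is {\it rigid} if for every $y\in R$ there is an integer $\chi(y)$ such that $(x,y)=\chi(y)$ for all $x\in S$ with at most $|S|/(2K+2)$ exceptions.
\end{definition}

Unimodularity enters through the next lemma.

\begin{lemma}\label{lem:rigid}
Let $u\in R$ and let $S$ be a rigid set with $(x,u)>0$ for all $x\in S$. Then $|S|=1$.
\end{lemma}

\begin{proof}
For each $y$ the exceptions form at most a quarter of $S$. So for any three vectors of $R$ some $x\in S$ is an exception for none of them. It follows that $\chi$ satisfies the assumptions of Lemma \ref{lem:basic} (d). As $L$ is unimodular, there is $v\in L$ with $\chi(y)=(v,y)$ for all $y\in R$. We have $v\ne0$ because $\chi(u)>0$.

Put $v_0=v$. As long as $v_{j-1}\ne0$, choose $y_j\in R$ with $(v_{j-1},y_j)\ge y_j^2$ by Lemma \ref{lem:basic} (b), and put $v_j=v_{j-1}-y_j$. Then
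$$
v_{j-1}^2-v_j^2\ge y_j^2\ge1,
$$
so the process ends with $v_l=0$ for some $l\ge1$.

We claim that $l\le K$. Let $j=\min(l,K+1)$ and $p=y_1+\dots+y_j=v-v_j$. At most half of the elements of $S$ are exceptions for one of $y_1,\dots,y_j$. Any other $x\in S$ satisfies $(x,p)=(v,p)$, whence
$$
K\ge x^2\ge2(x,p)-p^2=2(v,p)-p^2=v^2-v_j^2\ge j .
$$
Thus $j=l\le K$ and $p=v$.

The number of exceptions for $y_1,\dots,y_l$ is therefore less than $|S|/2$. So more than half of the vectors $x\in S$ satisfy $(v,x)=v^2$. Such an $x$ is a Voronoi vector and $v\ne0$, so \eqref{eq:voronoi} gives $x=v$. Hence $|S|<2$.
\end{proof}

We now bound the number of neighbours of a Voronoi vector. The progress of the argument is measured by the smallest enclosing ball, as in the construction of core-sets (see \cite{BC08}).

\begin{theorem}\label{th:degree}
Let $L$ be a unimodular lattice whose Voronoi vectors have norm at most $K$. For every $u\in R$, the number of pairs $\pm x\in R$ with $(x,u)\ne0$ is at most
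$$
C(K)=(2K+1)^{8K^2}.
$$
\end{theorem}

\begin{proof}
Let $S_0=\{x\in R:(x,u)>0\}$. For a non-empty $S\subset S_0$ we denote by $o(S)$ and $\rho(S)$ the centre and the radius of the smallest ball containing $S$. We show that every $S\subset S_0$ with $|S|\ge2$ has a subset $S'$ such that
\begin{equation}\label{eq:step}
|S'|\ge\frac{|S|}{4K(K+1)},\qquad \rho(S')^2\le\rho(S)^2-\frac1{4K}.
\end{equation}

By Lemma \ref{lem:rigid} the set $S$ is not rigid. Choose $y\in R$ for which the condition of rigidity fails, and divide $S$ into classes according to the value of $(x,y)$. There are at most $2K+1$ classes, and more than $|S|/(2K+2)$ elements lie outside the largest one. So the two largest classes $S_1$ and $S_2$ both satisfy the first inequality in \eqref{eq:step}.

The centre of the smallest enclosing ball is a convex combination of the points of the set on its boundary. Write $o(S_i)=\sum\lambda_xx$ in this way. Then
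$$
\rho(S)^2\ge\sum\lambda_x\bigl(x-o(S)\bigr)^2=\rho(S_i)^2+\bigl(o(S_i)-o(S)\bigr)^2 .
$$
Moreover, $(o(S_1),y)$ and $(o(S_2),y)$ are distinct integers. Hence the distance between the two centres is at least $1/\sqrt K$, and one of them is at distance at least $1/(2\sqrt K)$ from $o(S)$. This proves \eqref{eq:step}.

Since $\rho(S_0)^2\le K$, repeated application of \eqref{eq:step} leads from $S_0$ to a set with one element in at most $4K^2$ steps. Thus $|S_0|\le(4K(K+1))^{4K^2}\le C(K)$.
\end{proof}

We call $u,u'\in R$ {\it linked} if some $y\in R$ is orthogonal to neither of them. Taking $y=u$, we see that vectors which are not linked are orthogonal. By Theorem \ref{th:degree}, a given $u$ is linked to at most $C(K)^2$ pairs $\pm u'$.

\subsection{The finiteness theorems}\label{Sec:4.2}
We are ready to prove the main result.

\begin{theorem}\label{th:main}
Let $L$ be a unimodular lattice without vectors of norm $1$, and let $e=e(L)$. Then
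$$
\rank L\le2e\,(8e+3)^{16(4e+1)^2}.
$$
In particular, up to isometry and summands $\ZZ^k$, there are only finitely many unimodular lattices with a given value of $e(L)$.
\end{theorem}

\begin{proof}
The proof has three steps.

\textbf{(i)} By \eqref{eq:kappa} the results of \S\ref{Sec:4.1} apply with $K=4e+1$. Choose a maximal family $u_1,\dots,u_r\in R$ in which no two vectors are linked. Every Voronoi vector is linked to some $u_i$, and $R$ generates $L$. Hence
\begin{equation}\label{eq:rank}
\rank L\le r\,C(K)^2 .
\end{equation}

\textbf{(ii)} Put $w=u_1+\dots+u_r$. A vector $y\in R$ is orthogonal to all $u_i$ with at most one exception. By \eqref{eq:voronoi} we get $(y,w)\le y^2$, with equality only if $y$ is one of the $u_i$. By Lemma \ref{lem:basic} (c), the vector $w$ is extremal and every $x\in X(w)$ has the form $\sum k_iu_i$ with $k_i\in\ZZ$. The equation $(x,w)=x^2$ reads $\sum(k_i^2-k_i)u_i^2=0$. Thus $X(w)$ consists exactly of the $2^r$ partial sums of $u_1,\dots,u_r$.

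\textbf{(iii)} The $u_i$ are pairwise orthogonal, so step (ii) gives $P_w=P_{u_1}\cdots P_{u_r}$. Since $u_i^2\ge2$, we obtain from \eqref{eq:kappa}
$$
4e\ge\kappa(w)=\sum_{i=1}^r\kappa(u_i)\ge2r .
$$
Together with \eqref{eq:rank} this is the stated bound. The last assertion follows because there are finitely many unimodular lattices of each rank.
\end{proof}

To treat indecomposable lattices we use the following theorem of Magazinov \cite{Ma15}: {\it if all facet vectors of the Voronoi cell of a lattice lie in the union of two linear hyperplanes, then the cell is a direct sum of two parallelohedra of smaller dimension.} We use it only in the next proof.

\begin{theorem}\label{th:voronoi}
An indecomposable unimodular lattice whose Voronoi vectors have norm at most $K$ has rank at most $(2K+1)^{16K^2}$. In particular, there are only finitely many such lattices for each $K$.
\end{theorem}

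\begin{proof}
It is enough to show that any two vectors $u,u'\in R$ are linked, since then $R$ consists of at most $C(K)^2$ pairs. Otherwise $R\subset u^\perp\cup (u')^\perp$, and the Voronoi cell is a direct sum $V_1+V_2$ of polytopes centred at $0$ in complementary non-zero subspaces $W_1$ and $W_2$.

A facet vector is twice the centre of its facet, so it lies in $W_1$ or in $W_2$. It is also orthogonal to its facet, and this facet is parallel to the other subspace. Hence $R\cap W_1$ and $R\cap W_2$ are non-empty mutually orthogonal sets with union $R$. Since $R$ generates $L$, the lattice is decomposable.
\end{proof}

\noindent{\bf Remark.}
By Theorem \ref{th:compare} and \eqref{eq:gauge}, one may replace $e$ in the bound of Theorem \ref{th:main} by $\delta(L)$ or by $h(Y)$. We do not expect this bound to be close to optimal. Corollary \ref{cor:even} gives $\rank L\le72\,e(L)$ for even unimodular lattices, and we do not know whether a bound linear in $e(L)$ holds for all reduced ones.

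\section{Integral lattices of arbitrary determinant}\label{Sec:5}

The Voronoi vectors of the root lattices $A_n$ and $D_n$ are their roots. Thus Theorems \ref{th:degree} and \ref{th:voronoi} fail without unimodularity. Nevertheless, the qualitative form of the rank bound remains true.

The proof below uses the symmetrisation of polynomials on the discrete cube, as in \cite{NS94}. It also constructs unit vectors outside the lattice as limits, an idea which goes back to Hoffman's work on the least eigenvalue of graphs (see \cite{Ho77}).

\begin{theorem}\label{th:general}
For every $E$ there is a number $n(E)$ such that every positive definite integral lattice $L$ without vectors of norm $1$ and with $e(L)\le E$ has rank at most $n(E)$.
\end{theorem}

\begin{proof}
We may assume that $E$ is a positive integer. Put $D=4E$. By Lemmas \ref{lem:long} and \ref{lem:basic} (c), such a lattice of rank $n$ has an extremal vector $w=u_1+\dots+u_r$ of norm at least $n/18$, where the $u_i$ are pairwise orthogonal Voronoi vectors. By \eqref{eq:kappa} we have $u_i^2\le D+1$. It is therefore enough to bound $r$ in terms of $D$.

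\textbf{(i)} Let $x\in X(w)$. Inequality \eqref{eq:extremal} applied to $x\pm u_i$ gives $0\le(x,u_i)\le u_i^2$. Thus
$$
A(y_1,\dots,y_r)=\sum_{x\in X(w)}\prod_{i=1}^r y_i^{(x,u_i)}
$$
is a polynomial of degree at most $u_i^2$ in $y_i$. Put $\zz=\sum z_iu_i$ and $y_i=-\exp(-2\pi iz_i)$. Since $x^2=\sum(x,u_i)$, we have $P_w(\zz)=\exp(\pi i(w,\zz))A(y)$. So $A$ vanishes to order at least $w^2-D$ at $(-1,\dots,-1)$, and we can write
$$
A=\sum_\beta c_\beta\prod_{i=1}^r(1+y_i)^{u_i^2-\beta_i},
\qquad 0\le\beta_i\le u_i^2,\quad \sum\beta_i\le D.
$$

For $I\subset\{1,\dots,r\}$ let $\varepsilon_i=1$ if $i\in I$ and $\varepsilon_i=0$ otherwise. Let $X_I$ be the set of $x\in X(w)$ with $(x,u_i)=\varepsilon_i$ for all $i$. These vectors have norm $|I|$. Comparing the coefficients of $\prod_{i\in I}y_i$, we find
$$
g(I):=\frac{|X_I|}{\prod_{i\in I}u_i^2}
=\sum_\beta c_\beta\prod_{i=1}^r\Bigl(1-\frac{\varepsilon_i\beta_i}{u_i^2}\Bigr).
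$$
This is a polynomial of degree at most $D$ in the $\varepsilon_i$. We have $g(\varnothing)=1$, and $g(\{i\})=0$ because $L$ has no vectors of norm $1$.

\textbf{(ii)} For $M\ge D$ consider the real polynomials $p$ of degree at most $D$ such that
$$
p(0)=1,\qquad p(1)=0,\qquad 0\le p(t)\le1\quad(t=0,1,\dots,M).
$$
They form a compact set which decreases with $M$. The intersection of these sets is empty, since a polynomial bounded on $\NN$ is constant. We fix $M=M(D)$ for which the set is empty.

Call $I$ {\it heavy} if $g(I)>1$. Let $J$ be a set of $M$ indices. The mean value of a product of $j$ distinct variables $\varepsilon_i$, $i\in J$, over the $t$-element subsets of $J$ is $\binom tj/\binom Mj$. So the mean value of $g$ over these subsets is a polynomial $p(t)$ of degree at most $D$ with $p(0)=1$ and $p(1)=0$. By the choice of $M$, the set $J$ contains a heavy subset.

\textbf{(iii)} Suppose that $r$ is unbounded. By Ramsey's theorem and step (ii), there are fixed positive integers $k\le D+1$ and $t\le M$ for which we can find arbitrarily large sets of indices, in varying lattices, such that all $u_i$ have norm $k$ and all $t$-element subsets $I$ are heavy. For each such $I$ we choose $k^t+1$ distinct vectors $x_I^\alpha\in X_I$, $0\le\alpha\le k^t$.

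All scalar products among the $u_i$ and the $x_I^\alpha$ are bounded integers. We number the indices consecutively and pass to a diagonal subsequence on which each scalar product is eventually constant. The limit is a positive semidefinite Gram matrix. It gives vectors $u_i$ ($i\in\NN$) and $x_I^\alpha$ ($I\subset\NN$, $|I|=t$) in a real Hilbert space $\mathcal H$, with integral scalar products, such that
$$
u_i^2=k,\qquad (x_I^\alpha)^2=t,\qquad
(x_I^\alpha,u_i)=\begin{cases}1,& i\in I,\\ 0,& i\notin I.\end{cases}
$$
For each $I$ the $k^t+1$ vectors $x_I^\alpha$ are still distinct.

By Zorn's lemma all these vectors lie in a subgroup $\Lambda\subset\mathcal H$ which is maximal among the subgroups with integral scalar products. Fix a free ultrafilter $\mathcal U$ on $\NN$. A bounded sequence $v_i\in\Lambda$ has a weak limit $v$ along $\mathcal U$. We have $(v,y)\in\ZZ$ for all $y\in\Lambda$, and hence also $v^2=\lim_{\mathcal U}(v,v_i)\in\ZZ$. By maximality, $v\in\Lambda$.

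\textbf{(iv)} For $i_1<\dots<i_t$ put $v_t^\alpha(i_1,\dots,i_t)=x^\alpha_{\{i_1,\dots,i_t\}}$. For $j=t,\dots,1$ define by weak limits
$$
v_{j-1}^\alpha(i_1,\dots,i_{j-1})=\lim_{i_j\to\mathcal U}v_j^\alpha(i_1,\dots,i_j),
\qquad b_j^\alpha=v_j^\alpha-v_{j-1}^\alpha .
$$
All these vectors belong to $\Lambda$. The product $(v_j^\alpha,u_i)$ equals $1$ for $i\in\{i_1,\dots,i_j\}$ and $0$ for all other $i$. Therefore $(b_j^\alpha,u_{i_j})=1$, and in particular $(b_j^\alpha)^2\ge1$.

For fixed $i_1,\dots,i_{j-1}$, the vector $b_j^\alpha$ tends weakly to $0$ along $\mathcal U$. So the integer $(b_j^\alpha,v_{j-1}^\alpha)$ vanishes for all $i_j$ in some set of $\mathcal U$. We choose $i_1<\dots<i_t$ successively so that this holds for every $j$ and every $\alpha$, and we put $I=\{i_1,\dots,i_t\}$. Then
$$
t=(x_I^\alpha)^2=(v_0^\alpha)^2+\sum_{j=1}^t(b_j^\alpha)^2 .
$$
It follows that $v_0^\alpha=0$ and that $x_I^\alpha=b_1^\alpha+\dots+b_t^\alpha$ is a sum of unit vectors of $\Lambda$.

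Two distinct unit vectors $b\in\Lambda$ with $(b,u_{i_j})=1$ are orthogonal, because their scalar product is an integer and they are not opposite. By Bessel's inequality there are at most $k$ such vectors for each $j$. Hence there are at most $k^t$ possibilities for $x_I^\alpha$, although these $k^t+1$ vectors are distinct. This contradiction proves the theorem.
\end{proof}

\noindent{\bf Remark.}
Here only the rank is bounded, and the number of lattices need not be finite for that reason alone. However, $L$ is generated by vectors of norm at most $4E+1$ by \eqref{eq:kappa}, so Hadamard's inequality bounds its determinant as well. Thus there are only finitely many reduced integral lattices with $e(L)\le E$, of all ranks and determinants together.

\end{document}
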